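# GLOBAL WEAK SOLUTIONS AND STRONG COMPACTNESS FOR THE FRACTIONAL NAVIER–STOKES–POISSON SYSTEM WITH LARGE DATA

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We construct global weak solutions of the compressible Navier–Stokes–Poisson system in $\mathbb R^3$ with fractional viscosity of order $2\alpha$, $0<\alpha<1$, and repulsive Riesz coupling $\Lambda^{2\beta}\phi=\rho-1$, $0\le\beta\le1$. The data are arbitrary data of finite energy, and vacuum is allowed. The adiabatic exponent satisfies $\gamma>\frac{11}{8\alpha}-\frac14$, a threshold that tends to the best known Newtonian value $9/8$ as $\alpha\to1$. If $\beta<1/2$ and $\alpha>(11+8\beta)/18$, every $\gamma>1$ is admitted. We also prove that weak solutions of bounded energy form a strongly compact set at positive times, even when the initial densities oscillate. Since the velocity has less than one derivative, the continuity equation cannot be renormalized by the usual theory. We replace renormalization by a Jensen inequality for the determinant of the space-time mass–momentum tensor.

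## 1. Introduction

We study the Cauchy problem in $\mathbb R^3$ for a barotropic gas with fractional viscosity and a repulsive Riesz force:

$$\begin{cases}\partial_t\rho+\operatorname{div}(\rho u)=0,\\ \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)+\rho\nabla\phi=-\mathfrak L^\alpha u,\\ \Lambda^{2\beta}\phi=\rho-1,\\ (\rho,\rho u)|_{t=0}=(\rho_0,m_0).\end{cases}\tag{1.1}$$

The unknowns are the density $\rho\ge0$, the velocity $u$ and the potential $\phi$. We write $m=\rho u$ and $\Lambda=(-\Delta)^{1/2}$, and take $p(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$. The viscous operator is

$$\mathfrak L^\alpha=\mathbb B\Lambda^{2\alpha},\qquad \mathbb B=\nu_{\rm T}\mathbb P_{\rm T}+\nu_{\rm L}\mathbb P_{\rm L},$$

where $\nu_{\rm T},\nu_{\rm L}>0$ and $\mathbb P_{\rm T},\mathbb P_{\rm L}$ are the Helmholtz projections. The choice $\alpha=\beta=1$ gives the classical Navier–Stokes–Poisson system. Smaller $\alpha$ describes nonlocal viscous stresses, and smaller $\beta$ a repulsion that is more singular at short distances. We assume $0<\alpha<1$ and $0\le\beta\le1$.

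For $\alpha<1$ the existing theory is perturbative. Xu and Zhang [19] showed for $\alpha\in[1/2,1]$ that small smooth perturbations of $(1,0)$ generate global classical solutions, and they found the optimal decay rates. Earlier small-data results are in [12] and in the papers surveyed in [19]. Riesz forces have been treated with Newtonian viscosity and small data in [18], and without viscosity for large spherically symmetric data in [3]. Measure-valued solutions of the related Euler alignment system are studied in [4]. We know of no existence theorem for (1.1) with $\alpha<1$ and general large data, even without the force.

In this paper we prove such a theorem. The energy and the dissipation form are

$$\mathcal E(\rho,m)=\int\Big(\frac{|m|^2}{2\rho}+\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma(\gamma-1)}\Big)dx+\frac12\|\Lambda^{-\beta}(\rho-1)\|_{L^2}^2,\qquad \mathfrak D(u,w)=(\mathbb B\Lambda^\alpha u,\Lambda^\alpha w).$$

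At $\rho=0$, the quotient $|m|^2/\rho$ is $0$ if $m=0$ and $+\infty$ otherwise.

If $\beta=0$, the force is $\nabla\rho^2/2$. If $\beta>0$, let $G=c_\beta|x|^{2\beta-3}$ be the kernel of $\Lambda^{-2\beta}$. Multiplying $G$ by a smooth radial nonincreasing cutoff, supported in $B_1$ and equal to one on $B_{1/2}$, gives a kernel $G_1$. Put $G_2=G-G_1$ and $F=\nabla G_2*(\rho-1)$. For smooth densities,

$$\langle\rho\nabla\phi,w\rangle=\frac12\iint\rho(x)\rho(y)\nabla G_1(x-y)\cdot(w(x)-w(y))\,dxdy+\int\rho F\cdot w\,dx.\tag{1.2}$$

The right-hand side converges absolutely when the energy is finite (Lemma 2.1) and does not depend on the cutoff. We take it as the definition of the force.

A *weak solution with energy at most $E_*$* is a pair $\rho\ge0$, $u\in L^2(0,\infty;\dot H^\alpha)$ such that $(\rho,m)\in C([0,\infty);\mathcal D')$, the equations hold in $\mathcal D'((0,\infty)\times\mathbb R^3)$, and

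$$\mathcal E(\rho(t),m(t))+\int_0^t\mathfrak D(u,u)\,d\tau\le E_*\qquad\text{for all }t\ge0.\tag{1.3}$$

**Theorem 1.1.** *Let $\alpha\in(0,1)$, $\beta\in[0,1]$ and $\gamma>1$ satisfy*

$$\gamma>\frac{11}{8\alpha}-\frac14,\tag{H1}$$

*or*

$$\beta<\frac12\quad\text{and}\quad\alpha>\frac{11+8\beta}{18}.\tag{H2}$$

(i) *For all data with $\rho_0\ge0$ and $\mathcal E(\rho_0,m_0)<\infty$, problem (1.1) has a global weak solution with energy at most $\mathcal E(\rho_0,m_0)$.*

(ii) *There is $\sigma=\sigma(\alpha,\beta,\gamma)>0$ such that every weak solution with energy at most $E_*$ satisfies, for each compact $Q\subset(0,\infty)\times\mathbb R^3$,*

$$\iint_Q\big(\rho^{\gamma+\sigma}+\rho|u|^{2+\sigma}\big)\,dxdt\le C(Q,E_*).$$

(iii) *Every sequence of weak solutions with energy at most $E_*$ has a subsequence that converges to such a solution, in the sense that*

$$\rho_j\to\rho\ \text{ in }L^\gamma_{\rm loc},\qquad\sqrt{\rho_j}\,u_j\to\sqrt\rho\,u\ \text{ in }L^2_{\rm loc}\qquad\text{strongly on }(0,\infty)\times\mathbb R^3.$$

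**Remark 1.2.** The direct analogue of the classical condition $\gamma>3/2$ is $\gamma>3/(2\alpha)$, and (H1) is weaker for every $\alpha$. It covers $\gamma=5/3$ when $\alpha>33/46$, and $\gamma=7/5$ when $\alpha>5/6$. Arbitrarily weak dissipation is allowed if the pressure is stiff enough. Under (H2), the repulsion removes every restriction on $\gamma>1$.

**Remark 1.3.** Part (iii) assumes no compactness of the initial densities. For Newtonian viscosity, density oscillations persist in time [11, 14]. For $\alpha<1$ they disappear at once.

**Remark 1.4.** Under (H1), the same proof applies to the system without the force. We claim neither uniqueness nor optimality of the thresholds.

We recall the Newtonian theory in three dimensions. Lions [11] constructed weak solutions for $\gamma\ge9/5$, and Feireisl, Novotný and Petzeltová [7] reached $\gamma>3/2$. Bresch and Jabin [2] treated more general pressures and stresses. Hong, Peng and Zhu [10] recently obtained $\gamma>4/3$. They combined Serre's compensated integrability [15] with transport potentials whose Hessians are capped, building on [1, 9]. Liu and Zhang [13] then reached $\gamma>9/8$. They bound the momentum in a negative Sobolev space, using a projected determinant inequality and a covering derived from the momentum equation. All these works need $\nabla u\in L^2$ to prove compactness of the density, usually through DiPerna–Lions renormalization [6]. For (1.1), $\operatorname{div}u$ is only a distribution.

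Our proof has two parts. The first excludes concentration of the pressure, the kinetic energy and the Riesz energy. The pressure estimate adapts the capped potentials of [10]. The momentum estimate follows the plan of [13], and the exponent $11/(8\gamma+2)$ in Lemma 3.2 already appears there. We integrate the momentum equation in time in a suitably chosen moving frame. There the velocity gains half a derivative by averaging [8], which is enough to test against any convex potential. The Riesz force is the divergence of a nonnegative stress, as in [16]. We show that for $\beta<1/2$ this stress acts as an extra pressure at every scale, which leads to (H2).

The second part excludes oscillations, and it replaces the classical argument. Since $2\alpha<2$, the viscous force vanishes in the limit against uniformly Lipschitz test fields that tend to zero. Testing with capped potentials, we show that the Young measure of the densities satisfies

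$$\big\langle r^{1/4}p(r)\big\rangle\le\langle r\rangle^{1/4}\langle p(r)\rangle .$$

Only a Dirac mass can do so. This is an upper semicontinuity property of the determinant, of the kind found in [5, 17]. Our version allows errors that are the divergence of a field small in $L^1$, and it needs only uniform integrability.

Section 2 contains the energy and pressure estimates, and Section 3 the negative Sobolev estimates. Section 4 proves Theorem 1.1(ii)–(iii), and Section 5 proves part (i). The capped potentials and two auxiliary lemmas are in Appendix A.

**Notation.** We set $q=6/(3-2\alpha)$ and realize $\dot H^\alpha$ as a subspace of $L^q$. A cylinder is a compact set $Q=I\times B\subset(0,\infty)\times\mathbb R^3$, with $I$ an interval and $B$ a ball. Inequalities between symmetric matrices are those of quadratic forms, and $\mathbb I$ is the identity. Fix a radial $\eta_0\in C_c^\infty(B_1)$ such that $\eta=\eta_0^2$ has integral one and is positive on $\overline{B_{1/2}}$. Put $\eta_\ell=\ell^{-3}\eta(\cdot/\ell)$. In Sections 2 and 3, $g_\ell=\eta_\ell*g$ denotes convolution in space. We have $|\nabla\eta|^2\lesssim\eta$, and

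$$g_\ell+\ell\,|\nabla\eta_\ell|*g\lesssim g_{4\ell}\qquad\text{for }g\ge0.\tag{1.4}$$

## 2. Energy and pressure estimates

The construction uses an artificial pressure, so we prove the estimates for the family

$$p_\delta(r)=r^\gamma/\gamma+\delta(r+r^\Gamma),\qquad \Gamma=\gamma+3/\alpha,\qquad0\le\delta\le1.$$

If $\beta=0$, we add $r^2/2$ to $p_\delta$ and drop the force and its energy. Define $H_\delta$ by $H_\delta''=p_\delta'/r$ and $H_\delta(1)=H_\delta'(1)=0$. Let $\mathcal E_\delta$ be the energy with internal energy density $H_\delta$, so that $\mathcal E_0=\mathcal E$. A *$\delta$-solution* is a weak solution for $p_\delta$ and $\mathcal E_\delta$. The function $p_\delta(r)/r$ is nondecreasing, and $r+p_\delta(r)\lesssim1+H_\delta(r)$ uniformly in $\delta$.

In Sections 2 and 3, $(\rho,u)$ is a $\delta$-solution with energy at most $E_*$. Constants depend on $E_*$, the cylinder and the parameters of (1.1). They do not depend on $\delta$, $\ell$ or the solution.

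For $\beta>0$, put $k(h)=-h\cdot\nabla G_1(h)\ge0$ and

$$\mathbb T(x)=\frac12\int_{\mathbb R^3}\int_0^1\rho(x+sh)\,\rho(x-(1-s)h)\,k(h)\,\frac{h\otimes h}{|h|^2}\,ds\,dh\ \ge0 .$$

Integration of $Dw$ along segments shows that the double integral term in (1.2) equals $-\int\mathbb T:Dw$. Thus $\rho\nabla\phi=\operatorname{div}\mathbb T+\rho F$. For $\beta=0$, set $\mathbb T=0$ and $F=0$. Define

$$P=p_\delta(\rho),\qquad\Pi=P\mathbb I+\mathbb T,\qquad e=1+\rho|u|^2+\operatorname{tr}\Pi,\qquad\mathbb A=\begin{pmatrix}\rho&m^{\mathsf T}\\ m&\rho u\otimes u+\Pi\end{pmatrix}\ge0 .$$

Then $|\mathbb A|\lesssim e$. For a field $\Psi=(\Psi_0,\Phi)$ with compact support in $(0,\infty)\times\mathbb R^3$, the equations read

$$\iint\mathbb A:D_{t,x}\Psi=\int\mathfrak D(u,\Phi)\,dt+\iint\rho F\cdot\Phi.\tag{2.1}$$

By mollification and the next lemma, Lipschitz fields are admissible.

**Lemma 2.1.** (i) *For every ball $B$,*

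$$\|e\|_{L^\infty(0,\infty;L^1(B))}+\|F\|_{L^\infty}+\|u\|_{L^2\dot H^\alpha}\le C.$$

(ii) *Let $0<\ell\le1/4$. If $\beta>0$, then $\ell^{2\beta}\rho_\ell^2\lesssim\operatorname{tr}\mathbb T_{4\ell}$. Moreover,*

$$\Pi_{4\ell}\ge c\,\ell^b\rho_\ell^a\,\mathbb I\tag{2.2}$$

*holds with $(a,b)=(\gamma,0)$, and also with $(a,b)=(2,2\beta)$ if $\beta<1/2$.*

*Proof.* (i) Only $F$ and $\mathbb T$ need comment. The bound on $F$ follows from $\nabla G_2\in H^1\subset\dot H^\beta$. Let $0\le\zeta\in C_c^\infty$ equal one within distance $1$ of $B$. Since $k\lesssim G$, and multiplication by $\zeta$ is bounded on $\dot H^{-\beta}$,

$$\int_B\operatorname{tr}\mathbb T\lesssim\|\Lambda^{-\beta}(\zeta\rho)\|_{L^2}^2\lesssim1+\|\Lambda^{-\beta}(\rho-1)\|_{L^2}^2 .$$

(ii) The case $(a,b)=(\gamma,0)$, and the case $(2,0)$ when $\beta=0$, follow from (1.4) and Jensen's inequality. Let $\beta>0$. Fix $x$, a unit vector $\omega$, and $\mu=\rho\mathbf 1_{B(x,\ell)}$. Segments with endpoints in $B(x,\ell)$ stay in that ball. Hence

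$$\mathbb T_{4\ell}(x)\,\omega\cdot\omega\gtrsim\ell^{-3}\iint\mu(y)\mu(y')\,G^\omega(y-y')\,dydy',\qquad G^\omega(h)=(3-2\beta)\frac{(h\cdot\omega)^2}{|h|^2}G(h).$$

Also

$$\ell^{-3}\iint\mu(y)\mu(y')\,G(y-y')\,dydy'\gtrsim\ell^{2\beta-6}\Big(\int\mu\Big)^2\gtrsim\ell^{2\beta}\rho_\ell(x)^2 .$$

Summing over an orthonormal basis gives the trace bound. Finally, $G^\omega=G-\omega\cdot\nabla\big((h\cdot\omega)G\big)$, so convolution with $G^\omega$ has the symbol

$$|\xi|^{-2\beta}\Big(1-2\beta\frac{(\xi\cdot\omega)^2}{|\xi|^2}\Big)\ge(1-2\beta)|\xi|^{-2\beta}.$$

For $\beta<1/2$, Plancherel's theorem bounds the quadratic form of $G^\omega$ from below by $1-2\beta$ times that of $G$. This proves (2.2). □

**Lemma 2.2.** *Let $0<\ell\le1$, and let $\pi\ge0$ be a measurable function with $\Pi_\ell\ge\pi\mathbb I$. Then, for all $R>0$,*

$$\iint_{Q\cap\{\rho_\ell>R\}}\pi\lesssim R^{-1/7}.\tag{2.3}$$

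*In particular,*

$$\iint_{Q\cap\{\rho>R\}}P\lesssim R^{-1/7}.\tag{2.4}$$

*Proof.* Let $S=Q\cap\{\rho_\ell>R\}$ and $X=\iint_S\pi$. Since $X\lesssim1$, we may assume $R\ge1$ and $X>0$. On $S$, put $w=m_\ell/\rho_\ell$. The Cauchy–Schwarz inequality gives

$$\mathbb A_\ell\ge\mathbb A':=\rho_\ell(1,w)\otimes(1,w)+\pi\operatorname{diag}(0,\mathbb I),\qquad\det\mathbb A'=\rho_\ell\pi^3 .$$

Apply Lemma A.1 in $\mathbb R^4$, with $Y$ the unit ball, $f=|Y|\pi\mathbf 1_S/X$ and $N=\operatorname{diag}(\lambda_0,\lambda,\lambda,\lambda)$. Let $\theta$ be the resulting potential, and let $\zeta\ge0$ be a space-time cutoff equal to one on $Q$. Since $0\le D_x^2\theta\le\lambda\mathbb I$ and $|\nabla\theta|\le1$,

$$\iint\zeta^2|D_x^2\theta|^2\le\lambda\iint\zeta^2\Delta_x\theta\lesssim\lambda .$$

Testing (2.1) with $\Psi=\eta_\ell*(\zeta\nabla_{t,x}\theta)$ therefore gives

$$\iint\zeta\,\mathbb A_\ell:D^2\theta\lesssim1+\|\zeta\nabla_x\theta\|_{L^2H^1}\lesssim1+\lambda^{1/2},$$

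uniformly in $\lambda_0$. The integrand is nonnegative. On $S$, by (A.1), it is at least

$$\min\big\{c\,\pi(R/X)^{1/4},\ \lambda_{\min}(N^{1/2}\mathbb A'N^{1/2})\big\}.$$

The quadratic form of $N^{1/2}\mathbb A'N^{1/2}$ is

$$\rho_\ell\big(\lambda_0^{1/2}\xi_0+\lambda^{1/2}w\cdot\xi'\big)^2+\lambda\pi|\xi'|^2 .$$

Its minimum on the unit sphere tends to $\lambda\pi$ as $\lambda_0\to\infty$. Fatou's lemma yields

$$X\min\{(R/X)^{1/4},\lambda\}\lesssim1+\lambda^{1/2}.$$

The choice $\lambda=(R/X)^{1/4}\gtrsim1$ gives $X^{7/8}R^{1/8}\lesssim1$, which is (2.3). For (2.4), take $\pi=P_\ell$, let $\ell\to0$, and use Fatou's lemma again. □

## 3. Negative Sobolev estimates

We now bound $m_\ell$ and $\rho_\ell$ in $L^2$ by powers of $\ell$. The main step is the following weighted estimate.

**Lemma 3.1.** *Let $0<\ell\le1/4$, and let $\pi\ge0$ satisfy $\Pi_{4\ell}\ge\pi\mathbb I$. Then*

$$\iint_Q\pi\,|m_\ell|^{1/2}\lesssim\ell^{-1/2}.\tag{3.1}$$

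*If $\beta>0$, then also*

$$\iint_Q\pi\,\rho_\ell^{3/4}\lesssim\ell^{-(1+\beta)/2}.\tag{3.2}$$

*Proof.* **Step 1: the moving frame.** Let $0\le\chi\in C_c^\infty(0,\infty)$ equal one on $I$. For $|v|\le1$, write

$$[g](x)=\int\chi(t)\,g(t,x+tv)\,dt .$$

By Lemma A.2 we can fix $v$ so that $[u]$ is bounded in $\dot H^\alpha\cap\dot H^{\alpha+1/2}$. Splitting into low and high frequencies, we obtain

$$|\mathfrak D([u],w)|\lesssim\|w\|_{H^{s_1}}\lesssim\|w\|_{L^\infty}+\|w\|_{W^{1,1}},\qquad s_1=(\alpha-\tfrac12)_+<\tfrac12 .\tag{3.3}$$

The second inequality follows from $\|w(\cdot+h)-w\|_{L^2}^2\le2|h|\,\|w\|_{L^\infty}\|Dw\|_{L^1}$.

**Step 2: a determinant estimate.** Let $w(x)$ be a smooth field with compact support. Test (2.1) with $\Phi=\chi(t)w(x-tv)$ and $\Psi_0=-v\cdot\Phi$. This gives

$$\int\big[\rho(u-v)\otimes(u-v)+\Pi\big]:Dw=\mathfrak D([u],w)+\int[\rho F]\cdot w-\iint\chi'\,(m-\rho v)\cdot w(x-tv).\tag{3.4}$$

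Let $\Sigma=\eta_{4\ell}*[\rho(u-v)\otimes(u-v)+\Pi]$. Choose a ball $B'$ that contains $B-tv$ for all $t\in I$ and $|v|\le1$. We claim that

$$X:=\int_{B'}(\det\Sigma)^{1/2}\lesssim1.\tag{3.5}$$

The number $X$ is finite because $\Sigma$ is smooth, and we may assume $X>0$. Apply Lemma A.1 in $\mathbb R^3$, with $Y$ the unit ball, $N=\lambda\mathbb I$ and $f=|Y|(\det\Sigma)^{1/2}\mathbf 1_{B'}/X$. Let $\zeta\ge0$ be a cutoff equal to one on $B'$, and take $w=\eta_{4\ell}*(\zeta\nabla\theta)$.

By convexity, $\int\zeta|D^2\theta|\le\int\zeta\Delta\theta\lesssim1$. Hence $w$ is bounded in $L^\infty\cap W^{1,1}$, uniformly in $\lambda$ and $\ell$. From (3.3), (3.4) and (A.1),

$$\int_{B'}\min\big\{X^{-1/3}(\det\Sigma)^{1/2},\ \lambda\,\lambda_{\min}(\Sigma)\big\}\lesssim\int\zeta\,\Sigma:D^2\theta\lesssim1 .$$

Letting $\lambda\to\infty$ proves (3.5). Every eigenvalue of $\Sigma$ is at least $[\pi]$, so $\det\Sigma\ge[\pi]^2\operatorname{tr}\Sigma/3\ge[\pi]^3$. Therefore

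$$\int_{B'}\Big([\pi](\operatorname{tr}\Sigma)^{1/2}+[\pi]^{3/2}\Big)\lesssim1.\tag{3.6}$$

**Step 3: persistence in time.** Put $D_v=\partial_t+v\cdot\nabla$. The mollified momentum equation and (1.4) give

$$|m_\ell|+|D_vm_\ell|\lesssim\ell^{-1}e_{4\ell}+|\mathfrak L^\alpha u_\ell|.$$

If $\beta>0$, the continuity equation and $|\nabla\eta|^2\lesssim\eta$ give

$$|D_v\rho_\ell|\le|\nabla\eta_\ell|*(\rho|u-v|)\lesssim\ell^{-1}\rho_\ell^{1/2}e_{4\ell}^{1/2}.$$

By Lemma 2.1(ii),

$$\ell^\beta\rho_\ell\lesssim e_{4\ell}^{1/2}.\tag{3.7}$$

It follows that $\ell^\beta\rho_\ell^{3/2}+|D_v(\ell^\beta\rho_\ell^{3/2})|\lesssim\ell^{-1}e_{4\ell}$.

Let $g=|m_\ell|+\ell^\beta\rho_\ell^{3/2}$, where the second term is omitted if $\beta=0$. Apply the embedding $W^{1,1}(I)\subset L^\infty(I)$ along the line $t\mapsto x+tv$. Since $[e_{4\ell}]\lesssim1+\operatorname{tr}\Sigma$, we get

$$\sup_{t\in I}\ell\,g(t,x+tv)\lesssim1+\operatorname{tr}\Sigma(x)+W(x),\qquad W(x)=\ell\int_I|\mathfrak L^\alpha u_\ell|(t,x+tv)\,dt .$$

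Here $\|W\|_{L^2}\lesssim\ell^{1-\alpha}\le1$. By (3.6) and Hölder's inequality,

$$\iint_Q\pi\,(\ell g)^{1/2}\lesssim\int_{B'}[\pi]\,(1+\operatorname{tr}\Sigma+W)^{1/2}\lesssim1 .$$

This proves both estimates. □

For the rest of this section we assume (H1) or (H2). The letter $\sigma$ denotes positive exponents that depend only on $\alpha,\beta,\gamma$.

**Lemma 3.2.** *Let $s=11/(8\gamma+2)$ under (H1), and $s=(11+8\beta)/18$ under (H2). Then $s<\alpha$, and*

$$\|m_\ell\|_{L^2(Q)}\lesssim\ell^{-s}\qquad(0<\ell\le1/4),\tag{3.8}$$

$$\iint_{Q\cap\{|u|>2L\}}\rho|u|^2\lesssim L^{-\sigma}\qquad(L\ge1).\tag{3.9}$$

*Proof.* The inequality $s<\alpha$ restates the hypothesis. Take $\pi=c\ell^b\rho_\ell^a$ from (2.2), with $(a,b)=(\gamma,0)$ under (H1) and $(a,b)=(2,2\beta)$ under (H2). In both cases $2s=(11+4b)/(4a+1)$.

We have $|m_\ell|^2\le\rho_\ell e_\ell$, with $\iint_Qe_\ell\lesssim1$ and $e_\ell\lesssim\ell^{-3}$ on $Q$. The set $\{\rho_\ell\le R\}$ thus contributes at most $CR$ to $\iint_Q|m_\ell|^2$. On $\{\rho_\ell>R\}$,

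$$|m_\ell|^2\lesssim|m_\ell|^{1/2}\rho_\ell^{3/4}\ell^{-9/4}\lesssim\pi|m_\ell|^{1/2}R^{3/4-a}\ell^{-9/4-b}.$$

By (3.1),

$$\iint_Q|m_\ell|^2\lesssim R+R^{3/4-a}\ell^{-11/4-b}.$$

The choice $R=\ell^{-2s}$ gives (3.8).

Next let $w\in L^2H^\alpha$ be bounded and supported in a fixed cylinder. By dominated convergence, $\iint m_\ell\cdot w_\ell\to\iint m\cdot w$ as $\ell\to0$. Since convolutions commute,

$$\iint(m_{\ell/2}\cdot w_{\ell/2}-m_\ell\cdot w_\ell)=\iint(m_{\ell/2}+m_\ell)\cdot(w_{\ell/2}-w_\ell).$$

We also have $\|w_{\ell/2}-w_\ell\|_{L^2}\lesssim\ell^\alpha\|w\|_{L^2H^\alpha}$. Summing over dyadic scales and using (3.8) on a larger cylinder,

$$\Big|\iint m\cdot w\Big|\lesssim\ell^{-s}\|w\|_{L^2}+\ell^{\alpha-s}\|w\|_{L^2H^\alpha}.\tag{3.10}$$

Let $U_L$ be the nearest-point projection of $\mathbb R^3$ onto $\overline{B_L}$. Set $I_L=\{t\in I:\|u(t)\|_{\dot H^\alpha}^2\le L\}$, so that $|I\setminus I_L|\lesssim1/L$. Let $\zeta(x)\ge0$ be a cutoff equal to one on $B$. For $L'>L$, take

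$$w=\mathbf 1_{I_L}(t)\,\zeta(x)\big(U_{L'}(u)-U_L(u)\big).$$

The projections are $1$-Lipschitz, so $\|w\|_{L^2H^\alpha}\lesssim1$. Moreover,

$$\|w\|_{L^2}^2\lesssim L^{2-q}\int_{I_L}\|u\|_{L^q}^q\,dt\lesssim L^{1-q/2}.$$

Use (3.10) with $\ell=\frac14L^{-(q-2)/(4\alpha)}$ and let $L'\to\infty$. By monotone convergence,

$$\int_{I_L}\int_B\rho|u|\,(|u|-L)_+\lesssim L^{-\sigma}.$$

The remaining times contribute at most $C/L$, by the energy bound. This proves (3.9). □

Concentration of the Riesz energy is measured by

$$\mathcal R_r(\rho;Q)=\iint_Q\int_{|x-y|<r}\rho(t,x)\rho(t,y)|x-y|^{2\beta-3}\,dy\,dxdt .$$

**Lemma 3.3.** *If $\beta>0$, then $\mathcal R_r(\rho;Q)\lesssim r^\sigma$ for $0<r\le1/16$.*

*Proof.* For a larger cylinder $Q'$, pairs with $\ell/8\le|x-y|<\ell/4$ contribute at most $C\ell^{2\beta}\iint_{Q'}\rho_\ell^2$. It is therefore enough to prove, on every cylinder,

$$\ell^{2\beta}\iint_Q\rho_\ell^2\lesssim\ell^\sigma .\tag{3.11}$$

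**Case 1:** $\beta<1/2$. Apply Lemma 2.2 at scale $4\ell$ with $\pi=c\ell^{2\beta}\rho_\ell^2$. Since $\{\rho_\ell>R\}\subset\{\rho_{4\ell}>cR\}$, the left-hand side of (3.11) is at most $C(\ell^{2\beta}R+R^{-1/7})$. Take $R=\ell^{-\beta}$.

**Case 2:** $\beta\ge1/2$. Now (H1) holds, so $\gamma':=\min\{\gamma,5/4\}>9/8$. By (3.7), $\rho_\ell\lesssim\ell^{-\beta-3/2}$ on $Q$. Estimate (3.2) with $\pi=c\rho_\ell^\gamma$ gives

$$\iint_Q\rho_\ell^2\lesssim1+\|\rho_\ell\|_{L^\infty(Q)}^{5/4-\gamma'}\iint_Q\rho_\ell^{\gamma+3/4}\lesssim\ell^{-d},$$

where

$$d=\frac{1+\beta}2+\Big(\beta+\frac32\Big)\Big(\frac54-\gamma'\Big)<\frac{11+10\beta}{16}\le2\beta .$$

This proves (3.11). □

## 4. Strong compactness of the density

Subscripts now index sequences. Throughout this section, $\delta\le\delta_j\le1$ and $\delta_j\to\delta\ge0$. The pairs $(\rho_j,u_j)$ satisfy (1.3) for $\mathcal E_{\delta_j}$, with bounds that converge to $E_*$. We use two further conditions, each on every cylinder $Q$:

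- **(K)** The functions $\rho_j|u_j|^2$ are uniformly integrable on $Q$.
- **(R)** If $\beta>0$, then $\sup_j\mathcal R_r(\rho_j;Q)\to0$ as $r\to0$.

We first identify all limits except that of the pressure.

**Lemma 4.1.** *Assume (K), and assume that $(\rho_j,m_j)$ is equicontinuous from $[0,T]$ to $\mathcal D'$ for each $T$. Then, along a subsequence, $(\rho_j,m_j)\to(\rho,m)$ in $C([0,T];\mathcal D')$ and $u_j\rightharpoonup u$ in $L^2\dot H^\alpha$. The limit satisfies (1.3) for $\mathcal E_\delta$, and*

$$m=\rho u,\qquad\rho_ju_j\otimes u_j\rightharpoonup\rho u\otimes u\quad\text{weakly in }L^1_{\rm loc}.$$

*If also (R) holds and $\rho_j\to\rho$ in $L^1_{\rm loc}$, then $\rho_j\nabla\phi_j\to\rho\nabla\phi$ in $\mathcal D'$.*

*Proof.* The sequences $\rho_j$ and $m_j$ are bounded in $L^\infty L^\gamma_{\rm loc}$ and $L^\infty L^{2\gamma/(\gamma+1)}_{\rm loc}$, respectively. The subsequence comes from the Arzelà–Ascoli theorem and weak compactness. Inequality (1.3) follows from convexity and $H_{\delta_j}\ge H_\delta$.

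For integers $L$, let $V_L$ be the weak-$*$ limit of $U_L(u_j)$ along a diagonal subsequence. Since $u_j$ is bounded in $L^2_{\rm loc}$, we have $V_L\to u$ in $L^1_{\rm loc}$. Lemma A.3 gives

$$\rho_jU_L(u_j)\rightharpoonup\rho V_L,\qquad m_j\otimes U_L(u_j)\rightharpoonup m\otimes V_L .$$

These products differ from $m_j$ and $\rho_ju_j\otimes u_j$ by at most $\rho_j|u_j|^2\mathbf 1_{\{|u_j|>L\}}$. By (K), this tends to zero in $L^1_{\rm loc}$ as $L\to\infty$, uniformly in $j$. Hence $\rho V_L\to m$ in $L^1_{\rm loc}$, and $m\otimes V_L$ converges in $L^1_{\rm loc}$ to the weak limit of $\rho_ju_j\otimes u_j$. Passing to an almost everywhere convergent subsequence of $V_L$ identifies both limits.

For the force, use (1.2). Pairs with $|x-y|<r$ contribute little, uniformly in $j$ by (R), and also in the limit by Fatou's lemma. The other pairs converge because $\rho_j\to\rho$ in $L^1_{\rm loc}$ and the local masses are bounded. Finally, $F_j\to F$ pointwise and boundedly, since $\rho_j(t)-1\rightharpoonup\rho(t)-1$ in $\dot H^{-\beta}$. □

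The next proposition does not use (H1) or (H2).

**Proposition 4.2.** *Let $(\rho_j,m_j)\in C([0,\infty);\mathcal D')$ satisfy (2.1) with $\mathbb A_j+\mathbb E_j$ in place of $\mathbb A$, where $\mathbb E_j\to0$ in $L^1((0,T)\times B)$ for all $T$ and $B$. Assume (K) and (R), and assume that $P_j=p_{\delta_j}(\rho_j)$ is uniformly integrable on every cylinder. Then a subsequence converges to a $\delta$-solution with energy at most $E_*$. The convergence holds both as in Lemma 4.1 and as in Theorem 1.1(iii).*

*Proof.* The equations give the equicontinuity needed in Lemma 4.1. Let $\nu_z$, $z=(t,x)$, be the Young measure of a subsequence of $\rho_j$, and let $\langle\cdot\rangle$ denote integration against it. By uniform integrability, $P_j-p_\delta(\rho_j)\to0$ in $L^1_{\rm loc}$ and $p_\delta(\rho_j)\rightharpoonup\bar P:=\langle p_\delta\rangle$. Hence, weakly in $L^1_{\rm loc}$,

$$\mathbb A_j^0:=\rho_j(1,u_j)\otimes(1,u_j)+p_\delta(\rho_j)\operatorname{diag}(0,\mathbb I)\ \rightharpoonup\ \bar{\mathbb A}:=\rho(1,u)\otimes(1,u)+\bar P\operatorname{diag}(0,\mathbb I).$$

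The determinants are $\det\mathbb A_j^0=\rho_jp_\delta(\rho_j)^3$ and $\det\bar{\mathbb A}=\rho\bar P^3$.

**Step 1: small Lipschitz fields.** Let $\Psi_j=(\Psi_{0,j},\Phi_j)$ be uniformly Lipschitz, supported in a fixed cylinder, and uniformly convergent to zero. We claim that

$$\iint\mathbb A_j^0:D\Psi_j\to0.\tag{4.1}$$

The terms of (2.1) containing $\mathbb E_j$, $F_j$ or $P_j-p_\delta(\rho_j)$ tend to zero. Since $\alpha<1$, interpolation gives $\Phi_j\to0$ in $L^2H^\alpha$, so the viscous term tends to zero. If $\beta>0$, then for a fixed larger cylinder $Q'$ and every small $r$,

$$\Big|\iint\mathbb T_j:D_x\Phi_j\Big|\lesssim\mathcal R_r(\rho_j;Q')+r^{2\beta-4}\|\Phi_j\|_{L^\infty}.$$

Condition (R) now proves (4.1).

**Step 2: a Jensen inequality.** Let $O\subset(0,\infty)\times\mathbb R^3$ be a closed ball in $\mathbb R^4$, and let $\kappa>0$. Set

$$f_j=c_j\,\frac{p_\delta(\rho_j)+\kappa}{\bar P+\kappa}\,\mathbf 1_O ,$$

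with $c_j$ chosen so that $\int f_j=|O|$. Then $c_j\to1$ and $f_j\rightharpoonup1$ in $L^1(O)$.

Fix a positive definite $4\times4$ matrix $M$ with $\det M=1$, and fix $\lambda$ with $M\le\lambda\mathbb I$. Lemma A.1 with $Y=MO$ and $N=\lambda\mathbb I$ gives potentials $\theta_j$ with $\nabla\theta_j\to Mz$ uniformly on $O$. Let $\zeta\ge0$ be smooth and supported in the interior of $O$. Apply (4.1) to $\Psi_j=\zeta(\nabla\theta_j-Mz)$. Since also $\Delta\theta_j\to\operatorname{tr}M$ in distributions, we obtain

$$\int\zeta\,(\mathbb A_j^0+\kappa\mathbb I):D^2\theta_j\,dz\to\int\zeta\,(\bar{\mathbb A}+\kappa\mathbb I):M\,dz.$$

On the other hand, (A.1) gives, almost everywhere in $O$,

$$(\mathbb A_j^0+\kappa\mathbb I):D^2\theta_j\ge\min\Big\{\frac{4c_j^{1/4}\rho_j^{1/4}p_\delta(\rho_j)}{(\bar P+\kappa)^{1/4}},\ \kappa\lambda\Big\}.$$

The right-hand side is bounded, so its weak limit is given by the Young measure. Let $j\to\infty$, and then $\lambda\to\infty$ by monotone convergence. Since $\zeta$ and $O$ are arbitrary,

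$$4\big\langle r^{1/4}p_\delta(r)\big\rangle\le(\bar P+\kappa)^{1/4}(\bar{\mathbb A}+\kappa\mathbb I):M\qquad\text{a.e.}$$

Let $\kappa\to0$ along a sequence, and minimize over a countable dense set of matrices $M$. Since $\inf_M\bar{\mathbb A}:M=4(\det\bar{\mathbb A})^{1/4}$, this yields

$$\big\langle r^{1/4}p_\delta(r)\big\rangle\le\langle r\rangle^{1/4}\langle p_\delta(r)\rangle\qquad\text{a.e.}\tag{4.2}$$

**Step 3: reduction of the Young measure.** Where $\langle r\rangle=0$, the measure $\nu_z$ is the Dirac mass at zero. Elsewhere $\langle p_\delta\rangle>0$, and $r\,d\nu_z/\langle r\rangle$ is a probability measure. Chebyshev's covariance inequality for this measure, applied to the nondecreasing functions $r^{1/4}$ and $p_\delta(r)/r$, gives

$$\big\langle r^{1/4}p_\delta(r)\big\rangle\ge\frac{\langle r^{5/4}\rangle\,\langle p_\delta(r)\rangle}{\langle r\rangle}.$$

Together with (4.2), this implies $\langle r^{5/4}\rangle\le\langle r\rangle^{5/4}$. By strict convexity, $\nu_z$ is a Dirac mass.

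Thus $\rho_j\to\rho$ locally in measure. Uniform integrability gives $\rho_j\to\rho$ in $L^\gamma_{\rm loc}$ and $P_j\to p_\delta(\rho)$ in $L^1_{\rm loc}$. By Lemma 4.1, the limit is a $\delta$-solution. Finally, $\sqrt{\rho_j}u_j\rightharpoonup\sqrt\rho u$ in $L^2_{\rm loc}$ and $\rho_j|u_j|^2\rightharpoonup\rho|u|^2$ in $L^1_{\rm loc}$, so the first convergence is strong. □

*Proof of Theorem 1.1(ii)–(iii).* Part (ii) follows by summing (2.4) and (3.9) over dyadic levels. For any sequence of $\delta_j$-solutions with bounded energy, (2.4) makes the pressures uniformly integrable. Estimate (3.9) and the $L^\gamma$ bound on the densities give (K), and Lemma 3.3 gives (R). Proposition 4.2 therefore applies with $\mathbb E_j=0$. The case $\delta_j=0$ is part (iii). □

## 5. Global existence

### 5.1. A regularized system

We use density diffusion and artificial pressure, as in [7, 11]. No Newtonian viscosity is added. Fix $\delta\in(0,1]$ and data with

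$$\rho^0-1\in\dot H^{-\beta}\cap\bigcap_kH^k,\qquad\inf\rho^0>0,\qquad m^0\in L^2.\tag{5.1}$$

For $\varepsilon\in(0,1]$, consider

$$\partial_t\rho+\operatorname{div}J=0,\qquad\partial_tm+\operatorname{div}(u\otimes J+\Pi)=-\mathfrak L^\alpha u-\rho F,\qquad J=m-\varepsilon\nabla\rho,\tag{5.2}$$

where $(\operatorname{div}(u\otimes J))_i=\partial_k(u_iJ_k)$.

At fixed $\delta$, the energy inequality bounds $\rho$ in $L^\infty L^\Gamma_{\rm loc}$. Since $\Gamma>3/\alpha$ and $u\in L^2L^q$, it also bounds $m$ in $L^2L^2_{\rm loc}$, and $\rho|u|^2$ in $L^\infty L^1\cap L^1L^{r_0}_{\rm loc}$ for some $r_0>1$. Young's inequality gives $\mathcal R_r\lesssim r^{2\beta}$. Hence (K) and (R) hold automatically at fixed $\delta$.

**Lemma 5.1.** *System (5.2) has a global distributional solution with $(\rho,m)\in C([0,\infty);\mathcal D')$ and data $(\rho^0,m^0)$. It satisfies (1.3) for $\mathcal E_\delta$, with $E_*=\mathcal E_\delta(\rho^0,m^0)$. Moreover, $P\in L^{5/3}_{\rm loc}$ and*

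$$\|\varepsilon\nabla\rho\|_{L^2L^2}+\|\varepsilon u\otimes\nabla\rho\|_{L^2L^1}\le C(E_*)\,(\varepsilon/\delta)^{1/2}.\tag{5.3}$$

*Proof.* Choose linearly independent fields $w_k\in C_c^\infty(\mathbb R^3;\mathbb R^3)$ such that every test field is a $C^1$ limit of finite linear combinations supported in a common ball. Let $X_n=\operatorname{span}(w_1,\dots,w_n)$.

For $u\in C([0,T];X_n)$, the first equation in (5.2) is linear and parabolic. Its solution satisfies $\rho-1\in C([0,T];H^k\cap\dot H^{-\beta})$ for all $k$, and it depends on $u$ in a locally Lipschitz way. The maximum principle gives

$$\rho(t,x)\ge(\inf\rho^0)\exp\Big(-\int_0^t\|\operatorname{div}u\|_{L^\infty}\,d\tau\Big).$$

Impose the second equation and the initial momentum against $X_n$. The mass matrix is invertible, so the contraction principle gives a local solution $(\rho_n,u_n)$. Testing with $u_n$ and using the first equation, we find

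$$\frac d{dt}\mathcal E_\delta(\rho_n,m_n)+\mathfrak D(u_n,u_n)+\varepsilon\int H_\delta''(\rho_n)|\nabla\rho_n|^2+\varepsilon\|\Lambda^{1-\beta}(\rho_n-1)\|_{L^2}^2=0,$$

where the last term is absent if $\beta=0$. The initial energy is at most $E_*$, because $u_n(0)$ is the projection of $m^0/\rho^0$ in $L^2(\rho^0dx)$. The dissipation controls $\int_0^T\|\operatorname{div}u_n\|_{L^\infty}dt$, with a constant depending on $n$ and $T$. Thus $\rho_n$ stays bounded below, $u_n$ stays bounded in $X_n$, and the solution is global.

We have $H_\delta''(r)\ge\delta(r^{-1}+r^{\Gamma-2})\ge\delta$. This gives (5.3) for $(\rho_n,u_n)$, where the second term is estimated by

$$\|u_n\otimes\nabla\rho_n\|_{L^1}\le\|\sqrt{\rho_n}u_n\|_{L^2}\|\rho_n^{-1/2}\nabla\rho_n\|_{L^2}.$$

At fixed $\varepsilon$, it also bounds $\rho_n^{\Gamma/2}$ in $L^\infty L^2_{\rm loc}\cap L^2H^1_{\rm loc}\subset L^{10/3}_{\rm loc}$. Hence $P_n$ is bounded in $L^{5/3}_{\rm loc}$.

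The equations and (5.3) make $(\rho_n,m_n)$ equicontinuous in $\mathcal D'$. By the Aubin–Lions lemma, a subsequence of $\rho_n$ converges strongly in $L^2H^{1-\alpha}_{\rm loc}$. This identifies the pressure. It also identifies the limit of $u_n\otimes\nabla\rho_n$, because $u_n$ converges weakly in $L^2H^\alpha_{\rm loc}$. Lemma 4.1 handles the remaining terms, and (5.3) passes to the limit by lower semicontinuity. □

### 5.2. Removal of the density diffusion

**Lemma 5.2.** *For $\delta>0$ and data satisfying (5.1), there is a $\delta$-solution with energy at most $\mathcal E_\delta(\rho^0,m^0)$.*

*Proof.* Let $(\rho,u)$ be given by Lemma 5.1, and let $\zeta(t,x)$ be a cutoff equal to one on a cylinder $Q$. Set $\Phi=\zeta\nabla\Delta^{-1}(\zeta\rho)$. The following bounds hold locally and uniformly in $\varepsilon$:

- $\Phi$ is bounded in $L^\infty W^{1,\Gamma}$, and $\operatorname{div}\Phi-\zeta^2\rho$ is bounded in $L^\infty$, since $\Gamma>3$.
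- $m$ and $J$ are bounded in $L^2$. By the first equation in (5.2), so is $\partial_t\Phi$.
- $u\otimes J$ is bounded in $L^1L^{3/(3-\alpha)}$, and the dual exponent $3/\alpha$ is less than $\Gamma$.
- $\mathbb T$ is bounded in $L^\infty L^{\Gamma/2}$, by Minkowski's inequality.

Since also $P\in L^{5/3}_{\rm loc}$, the field $\Phi$ is admissible in the momentum equation, by mollification. Every term other than $\iint\zeta^2\rho P$ is bounded uniformly in $\varepsilon$. Thus $\rho$ is bounded in $L^{\Gamma+1}(Q)$, and the pressures are uniformly integrable on $Q$.

System (5.2) has the form required in Proposition 4.2, with $\mathbb E=-(1,u)\otimes(0,\varepsilon\nabla\rho)$. By (5.3), this error tends to zero as $\varepsilon\to0$. The proposition gives the solution. □

### 5.3. Proof of Theorem 1.1(i)

For $j\ge2$, set

$$\rho_j^0=1+\Big(1-\frac1j\Big)\eta_{1/j}*(\rho_0-1),\qquad m_j^0=\Big(1-\frac1j\Big)\eta_{1/j}*m_0 .$$

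Convexity gives $\mathcal E(\rho_j^0,m_j^0)\le\mathcal E(\rho_0,m_0)$. These data satisfy (5.1) and converge to $(\rho_0,m_0)$ in $\mathcal D'$. Choose $\delta_j\to0$ so quickly that

$$\mathcal E_{\delta_j}(\rho_j^0,m_j^0)\le\mathcal E(\rho_0,m_0)+1/j .$$

Lemma 5.2 provides $\delta_j$-solutions with these data. As shown at the end of Section 4, they satisfy the hypotheses of Proposition 4.2. A subsequence therefore converges to a weak solution of (1.1) with energy at most $\mathcal E(\rho_0,m_0)$. The convergence in $C([0,T];\mathcal D')$ shows that it attains the initial data. □

## Appendix A. Analytic tools

Part (i) of the first lemma is a whole-space variant, with a matrix cap, of the periodic construction in [10]. See also [1, 9].

**Lemma A.1.** *Let $Y\subset\mathbb R^n$ be a compact convex set with nonempty interior, and let $N$ be a positive definite matrix.*

(i) *Let $f\ge0$ have compact support and integral $|Y|$. There is a convex function $\theta\in C^{1,1}(\mathbb R^n)$, with $\nabla\theta\in Y$ and $0\le D^2\theta\le N$, such that for almost every $z$ and every matrix $A\ge0$,*

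$$A:D^2\theta(z)\ge\min\big\{n\,(f(z)\det A)^{1/n},\ \lambda_{\min}(N^{1/2}AN^{1/2})\big\}.\tag{A.1}$$

(ii) *Suppose $Y=MO$, where $O$ is a closed ball, $0<M\le N$ and $\det M=1$. Let $f_j$ be as in (i), supported in $O$, with $f_j\rightharpoonup1$ in $L^1(O)$. Then the potentials can be chosen so that $\nabla\theta_j(z)\to Mz$ uniformly on $O$.*

*Proof.* (i) Let $\mathcal C$ be the class of convex functions $\psi:\mathbb R^n\to\mathbb R$ whose subgradients lie in $Y$. Write $\psi^*$ for the Legendre transform, and set

$$\psi^N(z)=\inf_w\Big\{\psi(w)+\tfrac12N(z-w)\cdot(z-w)\Big\},\qquad\mathcal J(\psi)=\int f\psi^N+\int_Y\psi^* .$$

Adding a constant to $\psi$ does not change $\mathcal J$, so we may normalize $\psi(0)=0$. Then $\psi^*\ge0$. The functional is finite at the support function of $Y$. By the Arzelà–Ascoli theorem and Fatou's lemma, it has a minimizer $\psi\in\mathcal C$.

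Put $\theta=\psi^N$. By the standard properties of Moreau envelopes, $\theta$ is convex and $C^{1,1}$, with $0\le D^2\theta\le N$. The infimum is attained only at $S(z)=z-N^{-1}\nabla\theta(z)$, and

$$\nabla\theta(z)\in\partial\psi(S(z))\subset Y,\qquad S^{-1}(w)=w+N^{-1}\partial\psi(w).\tag{A.2}$$

Let $h\in C_c(\mathbb R^n)$ and $\psi_s=\psi+sh$. The function $\tilde\psi_s(w)=\sup_{y\in Y}\{w\cdot y-\psi_s^*(y)\}$ belongs to $\mathcal C$. It satisfies $\tilde\psi_s\le\psi_s$, and $\tilde\psi_s^*\le\psi_s^*$ on $Y$. Hence $\mathcal J(\psi_s)\ge\mathcal J(\psi)$ for all real $s$.

At $s=0$, the derivative of $\psi_s^N(z)$ is $h(S(z))$. The derivative of $\psi_s^*(y)$ is $-h(\nabla\psi^*(y))$ at each interior point of $Y$ where $\psi^*$ is differentiable, and so almost everywhere in $Y$. Both facts follow from coercivity and uniqueness of the optimizer. The difference quotients are bounded by $\|h\|_{L^\infty}$. Therefore

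$$S_\#(f\,dz)=(\nabla\psi^*)_\#(\mathbf 1_Y\,dy).\tag{A.3}$$

Let $Z$ be a compact set of points at which $\nabla\theta$ is differentiable and $D^2\theta<N$. For $z\in Z$, the matrix $DS(z)$ is invertible, so $z$ is isolated in $S^{-1}(S(z))$. This set is convex by (A.2). It is thus a single point, and $\partial\psi(S(z))=\{\nabla\theta(z)\}$. By (A.3) and the area formula,

$$\int_Zf\le|\partial\psi(S(Z))|=|\nabla\theta(Z)|\le\int_Z\det D^2\theta .$$

Consequently, at almost every point, either $\det D^2\theta\ge f$ or $N^{-1/2}D^2\theta N^{-1/2}$ has the eigenvalue $1$. In the first case, the arithmetic–geometric mean inequality gives $A:D^2\theta\ge n(f\det A)^{1/n}$. In the second, $A:D^2\theta\ge\lambda_{\min}(N^{1/2}AN^{1/2})$.

(ii) We have $(\psi^N)^*=\psi^*+\frac12N^{-1}y\cdot y$. Hence $\theta_j$ minimizes $\int f_j\vartheta+\int_Y\vartheta^*$ among the functions $\vartheta=\psi^N$ with $\psi\in\mathcal C$. Since $M\le N$, one competitor is

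$$\vartheta(z)=\max_{y\in Y}\big\{z\cdot y-\tfrac12M^{-1}y\cdot y\big\},$$

which equals $\frac12Mz\cdot z$ on $O$. Normalize $\theta_j(0)=0$, and let $\theta$ be any subsequential limit in $C^1_{\rm loc}$. Comparison with $\vartheta$ and Fatou's lemma give

$$\int_O\big(\theta(z)+\theta^*(Mz)-Mz\cdot z\big)\,dz\le0 .$$

The integrand is nonnegative by Young's inequality. It therefore vanishes almost everywhere, which means that $\nabla\theta(z)=Mz$ on $O$. □

The next lemma is a form of velocity averaging [8].

**Lemma A.2.** *Let $\chi\in C_c^\infty(0,\infty)$ and $[u]_v(x)=\int\chi(t)u(t,x+tv)\,dt$. Then*

$$\sup_v\|[u]_v\|_{\dot H^\alpha}^2+\int_{|v|\le1}\|[u]_v\|_{\dot H^{\alpha+1/2}}^2\,dv\le C_\chi\|u\|_{L^2\dot H^\alpha}^2 .$$

*Proof.* The first bound is Minkowski's inequality. The Fourier transform of $[u]_v$ is $g(\xi,v\cdot\xi)$, where $g(\xi,\tau)=\int\chi(t)e^{it\tau}\hat u(t,\xi)\,dt$. Plancherel's theorem in time gives

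$$\int_{|v|\le1}|g(\xi,v\cdot\xi)|^2\,dv\lesssim|\xi|^{-1}\int|g(\xi,\tau)|^2\,d\tau\lesssim|\xi|^{-1}\int\chi^2|\hat u(t,\xi)|^2\,dt .$$

Multiply by $|\xi|^{2\alpha+1}$ and integrate in $\xi$. □

The last lemma is a version of [11, Lemma 5.1].

**Lemma A.3.** *Let $g_j$ be bounded in $L^\infty(0,T;L^r_{\rm loc})$ for some $r>1$, and let $g_j\to g$ in $C([0,T];\mathcal D')$. Let $h_j$ be bounded in $L^\infty\cap L^2\dot H^\alpha$, with weak-$*$ limit $h$. Then $g_jh_j\to gh$ in $\mathcal D'$.*

*Proof.* We have $\|h_j-\eta_\ell*h_j\|_{L^2}\lesssim\ell^\alpha$, and likewise for $h$. These differences are bounded, so they tend to zero in $L^{r'}_{\rm loc}$ as $\ell\to0$, uniformly in $j$. For fixed $\ell$ and a test function $\zeta$, the functions $\eta_\ell*(\zeta g_j)$ converge uniformly to $\eta_\ell*(\zeta g)$. Hence $\iint\zeta g_j\,(\eta_\ell*h_j)\to\iint\zeta g\,(\eta_\ell*h)$. Now let $\ell\to0$. □
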